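\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dslash}{/\!\!/}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
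\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fin}{\mathcal{S}^{\mathrm{fin}}_\ast}
\newcommand{\es}{\mathbin{\vartriangle}}
\newcommand{\pp}{\mathbin{\square}}

\begin{document}

\title{Parametrised spectra as unpointed diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the main results of Braunack-Mayer's \emph{Combinatorial parametrised spectra}.
After a zero object is adjoined to the indexing category of sequential or symmetric spectra, its unpointed simplicial functors are exactly the parametrised spectra over all base spaces.
The global model structure is then a Bousfield localisation at the maps already used for ordinary spectra, and the external smash product is Day convolution.

The same device proves the tangent prolongation of Simpson's theorem directly: a presentation of an $\infty$-category by presheaves of spaces gives a presentation of its tangent $\infty$-category by presheaves of parametrised spectra.
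We recover both the $\infty$-categorical statement and its explicit model categorical form.
\end{abstract}

{\small\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A parametrised spectrum is a family of spectra indexed by the points of a space.
Such families represent twisted cohomology theories.
Products in twisted cohomology change the parameter space, so it is useful to have one category containing the families over all spaces.
As an $\infty$-category this is the tangent $\infty$-category $T\cS$ of spaces \cite{ABG,HA}.
For point-set models in topological spaces, see \cite{MS,Mal}.

Braunack-Mayer \cite{BM} proves two principal results about simplicial models.
The first concerns the categories $\Sp^\NN_\sSet$ and $\Sp^\Sigma_\sSet$ of sequential and symmetric spectra over varying simplicial sets.
They carry Quillen equivalent global model structures presenting $T\cS$.
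These are left proper, combinatorial and simplicial, and the symmetric one is monoidal for the external smash product.
The second result is a tangent prolongation of Simpson's theorem.
If a presentable $\infty$-category $\cC$ is a localisation of $\Fun(\cK^\op,\cS)$, then $T\cC$ is a localisation of $\Fun(\cK^\op,T\cS)$ at an explicit set of maps.
The proofs in \cite{BM} develop the stable theory over each base, glue the fibres using \cite{HP}, recognise the result as a Bousfield localisation, and compare with the $\infty$-categorical stabilisation by computing mapping spaces.

In this article we derive both results from one observation.
If an indexing category has a zero object $z$, then an unpointed functor $A$ on it is a family of pointed functors parametrised by $A(z)$.
For the indexing category of spectra, this says that $\Sp^\NN_\sSet$ and $\Sp^\Sigma_\sSet$ are categories of simplicial presheaves (Lemma \ref{lem:functors}).
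We can therefore construct the global model structure first, by a single localisation, and read off its fibrewise description afterwards (Theorem \ref{thm:global}).
Monoidality reduces to a calculation with representable functors (Theorem \ref{thm:monoidal}).
The comparisons between the two models, and with $T\cS$, reduce to the classical comparisons over a point (Theorem \ref{thm:compare}).
We need no fibrewise homotopy groups, no double spectra, no proof that the fibres are stable, and no gluing theorem for model categories.

For the $\infty$-category of finite pointed spaces, the observation identifies $T\cC$ with an $\infty$-category of excisive functors.
The tangent prolongation of Simpson's theorem then follows by exchanging two variables (Theorem \ref{thm:tangent}).
This proof uses no model categories, and the model categorical form is a consequence (Corollary \ref{cor:model}).

\paragraph*{Organisation.}
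Section \ref{S:ret} fixes notation for retractive spaces.
Section \ref{S:spec} constructs the global model structures and the external smash product.
Section \ref{S:tangent} treats tangent $\infty$-categories.
Its first half, containing the proof of Theorem \ref{thm:tangent}, can be read on its own.
We do not revisit the material of \cite{BM} on the functors $f_\ast$, Koszul duality or differential cohomology, apart from Example \ref{ex:smooth}.

\paragraph*{Remark.}
The idea of adjoining a zero object is taken from Harpaz, Nuiten and Prasma \cite{HNP}.
They apply it to the ordinary category $\NN\times\NN$, and obtain a different model for tangent bundles, which is a model fibration over the fibrant base objects.
We apply it to the enriched indexing categories of \cite{MMSS}, which yields the categories of \cite{BM} themselves, with their smash product.
Hebestreit, Sagave and Schlichtkrull \cite{HSaS} view retractive spaces as diagrams and also construct their global model structure by localisation.
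Their spectra have a different base in each level, and they construct the fibre model structures through section categories before comparing with \cite{HP}.
Here the comparison with the fibres is the short argument of Theorem \ref{thm:global}.

The description of $T\cC$ by excisive functors is known \cite[Proposition 7.3.1.10]{HA}; we include a proof.
For $\infty$-topoi, Hoyois \cite{Hoy} attributes it to Biedermann and Rezk, and records the formula $T\mathcal{X}\simeq\mathcal{X}\otimes T\cS$, which is close in content to Theorem \ref{thm:tangent}.
Lemma \ref{lem:lift} is the usual lifting argument in a bifibration \cite{Sta,HP,CM}.
Testing the monoidality of a localisation on internal homs is also standard \cite{Bar}.

\paragraph*{Notation and conventions.}
We write $\Map$ for mapping complexes, $\pp$ for pushout-products, and $M^\infty$ for the $\infty$-category presented by a model category $M$.
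No result of \cite{BM} is used.
Besides basic model category theory, straightening, and the basic theory of presentable $\infty$-categories, we use the following facts.
\begin{itemize}
\item[(L)] Let $M$ be a left proper combinatorial simplicial model category and $W$ a set of maps between cofibrant objects.
The left Bousfield localisation $L_WM$ exists and is again left proper, combinatorial and simplicial.
Its cofibrations are those of $M$, and its fibrant objects are the fibrant $E\in M$ with $\Map(w,E)$ a weak equivalence for all $w\in W$.
A map $u$ of cofibrant objects is a weak equivalence in $L_WM$ exactly when $\Map(u,E)$ is a weak equivalence for all such $E$ \cite[Proposition A.3.7.3]{HTT}.
In particular, $L_WM$ presents the $W$-local objects of $M^\infty$.
\item[(Q)] A simplicial adjunction between left proper simplicial model categories is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrant objects \cite[Corollary A.3.7.2]{HTT}.
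\item[(R)] Let $M$ be as in (L), and let $K$ be a small simplicial category presenting the $\infty$-category $\cK$.
The projective model structure on the category $\Fun_\Delta(K,M)$ of simplicial functors exists, is left proper, combinatorial and simplicial, and presents $\Fun(\cK,M^\infty)$ \cite[Section A.3.3 and Proposition 4.2.4.4]{HTT}.
\item[(C)] The stable model categories $\Sp^\NN$ and $\Sp^\Sigma$ of ordinary, unparametrised spectra present the $\infty$-category $\Sp(\cS)$, and the forgetful functor $\Sp^\Sigma\to\Sp^\NN$ is a right Quillen equivalence \cite[Theorem 4.2.5]{HSS}, \cite[Example 4.1.8.6]{HA}.
\end{itemize}

\section{Retractive spaces}
\label{S:ret}

A \emph{retractive space} over a simplicial set $X$ is a diagram $X\to Y\to X$ whose composite is the identity.
Retractive spaces over $X$ form a model category $\sSet_{\dslash X}$, with all three classes of maps detected on the total space $Y$.
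For a pointed simplicial set $L$, the tensor $L\wedge_XY$ is the pushout of
\[
X\longleftarrow (L\times X)\cup(\ast\times Y)\longrightarrow L\times Y\,.
\]
The right adjoint of $S^1\wedge_X(-)$ is the fibrewise loop space $\Omega_X$, which preserves fibrant objects.
A map $f\colon X\to X'$ induces an adjunction $(f_!\dashv f^\ast)$, where $f_!Y=Y\amalg_XX'$ and $f^\ast$ is pullback.
The functor $f_!$ commutes with tensors and $f^\ast$ commutes with fibrewise loops.

\begin{lemma}
\label{lem:ret}
Let $f\colon X\to X'$ be a weak equivalence.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The map $Y\to f_!Y$ is a weak equivalence for every $Y\in\sSet_{\dslash X}$.
\item The map $f^\ast Y'\to Y'$ is a weak equivalence for every fibrant $Y'\in\sSet_{\dslash X'}$.
\item A map of Kan fibrations over a common base is a weak equivalence exactly when it is one on all fibres. It suffices to test one vertex in each component of the base.
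\end{enumerate}
\end{lemma}
\begin{proof}
The section $X\to Y$ is a monomorphism, so (i) and (ii) are left and right properness of $\sSet$.
Part (iii) follows from the long exact sequence of a fibration.
\end{proof}

\section{Parametrised spectra}
\label{S:spec}

We treat sequential and symmetric spectra together.
The symbol $\bullet$ stands for either $\NN$ or $\Sigma$.

\subsection{Local theory}

Let $\Sp^\bullet_X$ be the category of sequential or symmetric spectra in $\sSet_{\dslash X}$ with respect to $S^1\wedge_X(-)$, so that $\Sp^\bullet=\Sp^\bullet_\ast$.
We recall Hovey's two model structures \cite[Sections 1, 3 and 8]{Hov01}; both are left proper and simplicial.
The \emph{level} structure has levelwise fibrations and weak equivalences.
The \emph{stable} structure is its left Bousfield localisation whose fibrant objects are the \emph{$\Omega$-spectra}.
These are the level fibrant $A$ whose adjoint structure maps $A_k\to\Omega_XA_{k+1}$ are weak equivalences.
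We write $\Map_X$ for the mapping complexes of $\Sp^\bullet_X$.

By Lemma \ref{lem:ret}(iii), a level fibrant $A$ is an $\Omega$-spectrum exactly when its fibres $x^\ast A$ are, and one vertex $x$ in each component suffices.
Hence $f^\ast$ preserves $\Omega$-spectra for every map $f$.
It also preserves level fibrations and level acyclic fibrations.
By (Q), the levelwise adjunction $(f_!\dashv f^\ast)$ is therefore Quillen for both model structures.

\subsection{Global theory}

The category $\Sp^\bullet_\sSet$ has as objects the pairs $(X,A)$ with $A\in\Sp^\bullet_X$.
A morphism $(f,\psi)\colon(X,A)\to(Y,B)$ consists of maps $f\colon X\to Y$ and $\psi\colon f_!A\to B$.
We write $\psi^\vee\colon A\to f^\ast B$ for the adjunct of $\psi$, and regard $\Sp^\bullet$ as the fibre over the point.

\begin{construction}
Let $F_kL\in\Sp^\bullet$ be the free spectrum on a pointed simplicial set $L$ in level $k$, and put $F_k=F_kS^0$.
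Let $D^\bullet$ be the full simplicial subcategory of $(\Sp^\bullet)^\op$ on the $F_k$ and the zero spectrum.
We denote its objects by $k\geq0$ and $z$.
Thus $z$ is a zero object, and $D^\bullet(k,n)=(F_k)_n$.
This is a point for $n<k$, while for $n\geq k$
\[
D^\NN(k,n)=S^{n-k}\qquad\text{and}\qquad D^\Sigma(k,n)=(\Sigma_n)_+\wedge_{\Sigma_{n-k}}S^{n-k}\,.
\]
Collecting the iterated structure maps and the symmetric group actions, as in \cite{MMSS}, a spectrum over $X$ is a sequence of retractive spaces $A_k$ with associative and unital action maps $D^\bullet(k,n)\wedge_XA_k\to A_n$.
\end{construction}

\begin{lemma}
\label{lem:functors}
There is an equivalence of categories $\Sp^\bullet_\sSet\simeq\Fun_\Delta(D^\bullet,\sSet)$, under which $(X,A)$ has the value $X$ at $z$ and the value $A_k$ at $k$.
\end{lemma}
\begin{proof}
Let $A$ be a simplicial functor and put $X=A(z)$.
The unique maps $z\to k\to z$ make $A_k=A(k)$ a retractive space over $X$.
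The map $D^\bullet(k,n)\times A_k\to A_n$ lies over $X$ because $z$ is terminal.
It sends $D^\bullet(k,n)\times X$ into the section because $z$ is initial.
It sends $\ast\times A_k$ into the section because the basepoint of $D^\bullet(k,n)$ factors through $z$.
So it descends to $D^\bullet(k,n)\wedge_XA_k$, and we obtain a spectrum over $X$.

Conversely, the action maps, sections and projections of a spectrum over $X$ define a simplicial functor.
A natural transformation is a map $f$ of bases together with maps $A_k\to B_k$ over and under $f$ that respect the actions.
This is the same as a map $A\to f^\ast B$.
\end{proof}

In particular, $\Sp^\bullet_\sSet$ is locally presentable.
It is simplicial, with the objectwise tensor $K\times(X,A)=(K\times X,\mathrm{pr}^\ast A)$.
The representable functors $h^a=D^\bullet(a,-)$ are $h^k=(\ast,F_k)$ and $h^z=(\ast,0)$, and $X\times h^z=(X,0)$.

\begin{lemma}
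\label{lem:lift}
Let $u=(i,\varphi)\colon(K,U)\to(L,V)$ and $v=(f,\psi)\colon(X,A)\to(Y,B)$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $i$ lifts against $f$, and $\ell_!\varphi$ lifts against $\psi^\vee$ for every $\ell\colon L\to X$, then $u$ lifts against $v$.
\item Suppose that $L=X$ and that $i$ or $f$ is the identity. If $u$ lifts against $v$, then $\varphi$ lifts against $\psi^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
A lift in a square from $u$ to $v$ consists of a lift $\ell$ on bases, together with a lift in the resulting square from $\ell_!\varphi$ to $\psi^\vee$ in $\Sp^\bullet_X$.
This proves (i).
For (ii), a square from $\varphi$ to $\psi^\vee$ gives a square from $u$ to $v$ whose square of bases has top $i$ and bottom $f$.
The only lift on bases is then $\id_X$.
\end{proof}

\begin{lemma}
\label{lem:level}
There is a left proper combinatorial simplicial \emph{level model structure} on $\Sp^\bullet_\sSet$ whose weak equivalences are the objectwise ones.
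A morphism $(f,\psi)$ is a fibration exactly when $f$ is a Kan fibration and $\psi^\vee$ is a level fibration.
It is a cofibration exactly when $f$ and $\psi$ are cofibrations.
The identity is a Quillen equivalence with the projective model structure on $\Fun_\Delta(D^\bullet,\sSet)$.
\end{lemma}
\begin{proof}
Let $G$ consist of the maps $g_z\colon\varnothing\to h^z$ and $g_k\colon h^z\to h^k$ for $k\geq0$, and put
\[
I=\{\partial\Delta^n\to\Delta^n\}\pp G\,,\qquad J=\{\Lambda^n_r\to\Delta^n\}\pp G\,.
\]
By the Yoneda lemma, $(f,\psi)\colon(X,A)\to(Y,B)$ is $J$-injective exactly when $f$ and all the maps $A_k\to f^\ast B_k$ are Kan fibrations.
It is $I$-injective exactly when they are acyclic Kan fibrations.
If $f$ is an acyclic fibration then so is $f^\ast B_k\to B_k$.
Hence the $I$-injectives are the $J$-injectives that are objectwise weak equivalences.
The maps in $G$ are objectwise monomorphisms, so relative $J$-cell complexes are objectwise anodyne.
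The recognition theorem \cite[Theorem 2.1.19]{Hov99} now gives a model structure generated by $I$ and $J$.

It is simplicial by the form of $I$ and $J$, and left proper because its cofibrations are objectwise monomorphisms.
Each $h^a$ is cofibrant, so every projective cofibration is a cofibration.
This gives the last assertion.

If $f$ and $\psi$ are cofibrations, then $(f,\psi)$ lifts against the $I$-injectives by Lemma \ref{lem:lift}(i).
Conversely, let $(f,\psi)$ be a cofibration.
Then $f$ is a monomorphism, and $(f,\psi)$ lifts against $(\id_Y,q)$ for each level acyclic fibration $q$ in $\Sp^\bullet_Y$.
So $\psi$ is a cofibration by Lemma \ref{lem:lift}(ii).
\end{proof}

Let $\lambda_k\colon F_{k+1}S^1\to F_k$ be the map of ordinary spectra corepresenting the $k$-th adjoint structure map.
By Lemma \ref{lem:level}, it is a map of cofibrant objects of $\Sp^\bullet_\sSet$.
An $n$-simplex of $\Map(F_kL,(X,A))$ is a map of retractive spaces $\Delta^n\times L\to A_k$ covering some $\Delta^n\to X$.
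Therefore $\Map(\lambda_k,(X,A))$ is the adjoint structure map $A_k\to\Omega_XA_{k+1}$.

\begin{definition}
The \emph{global model structure} on $\Sp^\bullet_\sSet$ is the left Bousfield localisation of the level model structure at $\{\lambda_k\}_{k\geq0}$.
\end{definition}

The next theorem shows that this is the model structure of \cite[Section 2.2]{BM}.

\begin{theorem}
\label{thm:global}
The global model structure is left proper, combinatorial and simplicial.
Its fibrant objects are the $\Omega$-spectra over Kan complexes.
A morphism $(f,\psi)\colon(X,A)\to(X',B)$ is
\begin{itemize}
\item a cofibration exactly when $f$ and $\psi$ are cofibrations;
\item a weak equivalence exactly when $f$ is a weak equivalence and $\psi$ is a stable equivalence in $\Sp^\bullet_{X'}$; and
\item a fibration exactly when $f$ is a Kan fibration and $\psi^\vee$ is a stable fibration in $\Sp^\bullet_X$.
\end{itemize}
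\end{theorem}
\begin{proof}
Everything except the last two items follows from (L) and Lemma \ref{lem:level}.

\emph{Weak equivalences over a fixed base.}
Suppose first that $f=\id_X$.
After a level replacement in $\Sp^\bullet_X$, we may assume that $A$ and $B$ are cofibrant.
Let $(Y,E)$ be globally fibrant.
Restriction along the cofibration $(X,0)\to(X,A)$ is a Kan fibration
\begin{equation}
\label{eq:fib}
\Map\big((X,A),(Y,E)\big)\longrightarrow Y^X\,.
\end{equation}
Its fibre over $g\colon X\to Y$ is $\Map_X(A,g^\ast E)$, because the pushforward of $\Delta^n\times(X,A)$ to $X$ is $\Delta^n_+\wedge_XA$.
By (L) and Lemma \ref{lem:ret}(iii), $(\id_X,\psi)$ is therefore a global weak equivalence exactly when $\Map_X(\psi,g^\ast E)$ is a weak equivalence for all $(Y,E)$ and all $g$.

Each $g^\ast E$ is an $\Omega$-spectrum over $X$.
Conversely, every $\Omega$-spectrum $Z$ over $X$ is level equivalent to one of this form.
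To see this, take a fibrant replacement $(X,Z)\to(Y,E)$ in the \emph{level} model structure, with map of bases $g$.
By Lemma \ref{lem:ret}(ii), $Z\to g^\ast E$ is a level equivalence of level fibrant objects.
So the fibres of $E$ over the image of $g$ are $\Omega$-spectra.
Since $g$ meets every component, $(Y,E)$ is globally fibrant.
Thus $(\id_X,\psi)$ is a global weak equivalence exactly when $\psi$ is a stable equivalence.

\emph{Weak equivalences in general.}
For a Kan complex $Y$, the object $(Y,0)$ is globally fibrant and $\Map((X,A),(Y,0))=Y^X$.
Applying (L) after a level cofibrant replacement, we see that $f$ is a weak equivalence whenever $(f,\psi)$ is.
Now suppose that $f$ is a weak equivalence, and factor $(f,\psi)$ as
\[
(X,A)\longrightarrow(X',f_!A)\xrightarrow{\;(\id,\psi)\;}(X',B)\,.
\]
The first map is an objectwise weak equivalence by Lemma \ref{lem:ret}(i), so the previous case applies.

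\emph{Fibrations.}
We now know that the acyclic cofibrations are the $(i,\varphi)$ with $i$ anodyne and $\varphi$ a stable acyclic cofibration.
Pushforwards preserve stable acyclic cofibrations.
So if $f$ is a Kan fibration and $\psi^\vee$ is a stable fibration, then $(f,\psi)$ is a fibration by Lemma \ref{lem:lift}(i).
Conversely, let $(f,\psi)$ be a fibration.
It is a fibration in the level structure, so $f$ is a Kan fibration.
It lifts against $(\id_X,\varphi)$ for each stable acyclic cofibration $\varphi$, so $\psi^\vee$ is a stable fibration by Lemma \ref{lem:lift}(ii).
\end{proof}

Invariance under change of base, which is an input to the construction in \cite{BM}, is now a consequence.

\begin{corollary}
If $f\colon X\to X'$ is a weak equivalence, then $(f_!\dashv f^\ast)$ is a Quillen equivalence of stable model structures.
\end{corollary}
\begin{proof}
Let $\psi\colon f_!A\to B$ have fibrant target.
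By Lemma \ref{lem:ret}, the maps $(X,A)\to(X',f_!A)$ and $(X,f^\ast B)\to(X',B)$ are objectwise weak equivalences.
By Theorem \ref{thm:global} and the $2$-out-of-$3$ property, $\psi$ is a stable equivalence exactly when $\psi^\vee$ is.
\end{proof}

\begin{remark}
Our simplicial structure is the one called basewise in \cite{BM}.
That article also calls the global category a $\sSet_\ast$-model category for the fibrewise tensor $(X,A)\mapsto(X,L\wedge_XA)$.
This cannot hold literally, since the initial object $(\varnothing,0)$ is not terminal.
The pushout-product axiom for that tensor does hold.
Indeed, $i\pp(f,\psi)=(\id_{X'},i\pp\psi)$, so the axiom follows from Theorem \ref{thm:global} and the same axiom in $\Sp^\bullet_{X'}$.
\end{remark}

\subsection{The external smash product}

For symmetric spectra we have $F_k\wedge F_l\cong F_{k+l}$ and $\lambda_k\wedge F_l\cong\lambda_{k+l}$ \cite{HSS}.
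The smash product thus makes $D^\Sigma$ a symmetric monoidal simplicial category.
We write its product as $a+b$, with $a+z=z$.
Day convolution \cite{Day} gives a closed symmetric monoidal structure $\es$ on $\Sp^\Sigma_\sSet$.
It commutes with simplicial tensors and satisfies $h^a\es h^b\cong h^{a+b}$.
We write $\Hom$ for its internal hom.

\begin{lemma}
The product $\es$ is the external smash product.
In particular, it restricts to the usual smash product on $\Sp^\Sigma$.
\end{lemma}
\begin{proof}
A map $(X,A)\es(Y,B)\to(Z,C)$ is a simplicially natural family $A(a)\times B(b)\to C(a+b)$.
By naturality along the maps to $z$, this consists of a map $X\times Y\to Z$ and maps $A_k\times B_l\to C_{k+l}$ over it.
Naturality along the maps out of $z$ says that $X\times B_l$ and $A_k\times Y$ are sent into the section.
Equivalently, the maps descend to the external smash products of the retractive spaces $A_k$ and $B_l$.
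The remaining conditions say that they are $\Sigma_k\times\Sigma_l$-equivariant and bilinear over the sphere spectrum.
This is the universal property of the coequaliser defining the external smash product.
The same description applies to any number of factors, so the coherence isomorphisms agree as well.
\end{proof}

\begin{theorem}
\label{thm:monoidal}
With the global model structure, $(\Sp^\Sigma_\sSet,\es)$ is a symmetric monoidal model category.
\end{theorem}
\begin{proof}
The unit $h^0$ is cofibrant.
From $h^a\es h^b\cong h^{a+b}$ we obtain
\[
g_z\pp g_z\cong g_z\,,\qquad g_z\pp g_k\cong\id_{h^z}\,,\qquad g_k\pp g_l\cong g_{k+l}\,.
\]
By the form of $I$ and $J$ and the pushout-product axiom in $\sSet$, the level structure is monoidal.

Let $E$ be globally fibrant.
The value of $\Hom(\lambda_k,E)$ at $a$ is $\Map(\lambda_k\es h^a,E)$.
Here $\lambda_k\es h^l\cong\lambda_{k+l}$, and $\lambda_k\es h^z$ is an isomorphism.
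So $\Hom(\lambda_k,E)$ is an objectwise weak equivalence of level fibrant objects.
For cofibrant $P$, it follows that
\[
\Map\big(\lambda_k,\Hom(P,E)\big)\cong\Map\big(P,\Hom(\lambda_k,E)\big)
\]
is a weak equivalence.
Thus $\Hom(P,E)$ is globally fibrant, and by (Q) the functor $P\es(-)$ is left Quillen for the global structure.

Let $i\colon P\to P'$ be in $I$, so that $P$ and $P'$ are cofibrant, and let $j$ be a global acyclic cofibration.
Then $P\es j$ and $P'\es j$ are acyclic cofibrations.
The map $P'\es j$ is a pushout of $P\es j$ followed by $i\pp j$, so the cofibration $i\pp j$ is acyclic.
Since $I$ generates the cofibrations, the same holds for every cofibration $i$.
\end{proof}

\section{Tangent $\infty$-categories}
\label{S:tangent}

Let $\fin$ be the $\infty$-category of finite pointed spaces.
A functor on $\fin$ is \emph{excisive} if it sends pushout squares to pullback squares.
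The stabilisation $\Sp(\cE)$ of an $\infty$-category $\cE$ with finite limits consists of the excisive functors $\fin\to\cE$ that preserve terminal objects \cite[Section 1.4.2]{HA}.
For presentable $\cC$, the \emph{tangent bundle} $p\colon T\cC\to\cC$ is the Cartesian fibration classified by $c\mapsto\Sp(\cC_{/c})$, with pullbacks as transition functors.
Equivalently, it is the coCartesian fibration classified by their left adjoints.

\subsection{The prolongation of Simpson's theorem}

We begin with the $\infty$-categorical counterpart of Lemma \ref{lem:functors}.
The symbol $\Fun_\ast$ denotes functors that preserve terminal objects.

\begin{lemma}
\label{lem:cart}
Let $\cA$ be a small $\infty$-category with a terminal object $z$, and let $\cC$ have finite limits.
Then $\ev_z\colon\Fun(\cA,\cC)\to\cC$ is the Cartesian fibration classified by $c\mapsto\Fun_\ast(\cA,\cC_{/c})$.
This identification is natural for functors in $\cA$ that preserve the terminal object.
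\end{lemma}
\begin{proof}
The codomain fibration of $\cC$ is classified by $c\mapsto\cC_{/c}$.
Straightening commutes with products with $\cA$, hence also with cotensors by $\cA$.
So $c\mapsto\Fun(\cA,\cC_{/c})$ classifies the $\infty$-category of triples $(F,c,\alpha)$, where $F\colon\cA\to\cC$ and $\alpha\colon F\to\mathrm{const}_c$.
As $z$ is terminal, giving $\alpha$ is equivalent to giving its component $\alpha_z\colon F(z)\to c$.
The triples with $\alpha_z$ invertible therefore form a copy of $\Fun(\cA,\cC)$.
They are also precisely the triples belonging to $\Fun_\ast(\cA,\cC_{/c})$.
\end{proof}

\begin{corollary}
\label{cor:exc}
For presentable $\cC$, the tangent bundle is $\ev_\ast\colon\Exc(\fin,\cC)\to\cC$, where $\Exc$ denotes the $\infty$-category of all excisive functors.
\end{corollary}
\begin{proof}
Take $\cA=\fin$, and note that $\cC_{/c}\to\cC$ preserves and reflects pullbacks.
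\end{proof}

By Simpson's theorem \cite[Theorem 5.5.1.1]{HTT}, every presentable $\infty$-category is the full subcategory of $W$-local objects of $\cP(\cK)=\Fun(\cK^\op,\cS)$, for some small $\cK$ and some small set of morphisms $W$.

\begin{theorem}
\label{thm:tangent}
Let $\cC\subset\cP(\cK)$ be the $W$-local objects.
Then $T\cC$ is an accessible localisation of $\Fun(\cK^\op,T\cS)$, and its projection to $\cC$ is composition with $p\colon T\cS\to\cS$.

Explicitly, let $e_a\colon T\cS\to\cS$ be any small, jointly conservative family of functors with left adjoints $\ell_a$.
Then $T\cC$ consists of the objects that are local for the set $TW=\{\ell_a(w)\}_{a,\,w\in W}$, where $\ell_a$ is applied objectwise.
\end{theorem}
\begin{proof}
Excision is locality with respect to one map for each pushout square in $\fin$.
So $T\cS=\Exc(\fin,\cS)$ is presentable, and the evaluations $\ev_L$, for $L\in\fin$, form a jointly conservative family of right adjoints.
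Pullbacks in $\cP(\cK)$ are objectwise, and $\cC$ is closed under them.
Hence
\[
T\cC\simeq\Exc(\fin,\cC)\subset\Exc\big(\fin,\cP(\cK)\big)\simeq\Fun(\cK^\op,T\cS)
\]
is the full subcategory of those $F$ for which every presheaf $\ev_LF$ is $W$-local.
These identifications commute with $\ev_\ast$.
By adjunction, $F$ is $TW$-local exactly when every $e_aF$ is $W$-local.
The objects that are local for a small set of maps form an accessible localisation \cite[Proposition 5.5.4.15]{HTT}.
This proves the theorem for the family $\{\ev_L\}$.

It remains to see that the local objects do not depend on the family.
Extend $F$ to a limit-preserving functor $\widehat F\colon\cP(\cK)^\op\to T\cS$.
The functors $e_a\widehat F$ and $\Map(-,e_aF)$ preserve limits and agree on representables, so they are equivalent.
By joint conservativity, all the $e_aF$ are $W$-local exactly when $\widehat F$ inverts $W$.
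This last condition does not involve the family.
\end{proof}

\begin{remark}
The point of the theorem is that the same $\cK$ serves for $\cC$ and $T\cC$.
The bare existence of some $\cK$ says only that $T\cC$ is presentable.
Indeed, $p$ has a fully faithful accessible right adjoint, so every $\cP(\cK)$ is itself an accessible localisation of $\Fun(\cK^\op,T\cS)$.
\end{remark}

\subsection{Comparing models}

We now return to the model categories of Section \ref{S:spec}.

\begin{theorem}
\label{thm:compare}
For $\bullet\in\{\NN,\Sigma\}$, the projection $\Sp^\bullet_\sSet\to\sSet$ presents the tangent bundle $T\cS\to\cS$.
The forgetful functor $U\colon\Sp^\Sigma_\sSet\to\Sp^\NN_\sSet$ is a right Quillen equivalence.
\end{theorem}
\begin{proof}
Let $\cD$ be the $\infty$-category presented by $D^\bullet$.
By Lemma \ref{lem:level} and (R), the level structure presents $\Fun(\cD,\cS)$.
By (L), the global structure presents its full subcategory of local objects.

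Straightening gives an equivalence $\cS_{/X}\simeq\Fun(X,\cS)$, natural in $X$, which sends a map to its family of homotopy fibres.
By Lemma \ref{lem:cart}, the functor $\ev_z\colon\Fun(\cD,\cS)\to\cS$ is therefore classified by
\[
X\longmapsto\Fun\big(X,\Fun_\ast(\cD,\cS)\big)\,.
\]
A level fibrant object is an $\Omega$-spectrum exactly when all its fibres are.
So the local objects form the Cartesian fibration classified by $X\mapsto\Fun(X,\cE^\bullet)$, where $\cE^\bullet$ consists of the local objects with contractible base.

The inclusion $\Sp^\bullet\to\Sp^\bullet_\sSet$ preserves cofibrant objects, fibrant objects and weak equivalences by Theorem \ref{thm:global}.
It preserves mapping complexes by \eqref{eq:fib}.
By Lemma \ref{lem:ret}(i), any object with contractible base is weakly equivalent to its pushforward to the point.
Hence $\cE^\bullet\simeq(\Sp^\bullet)^\infty$, which is $\Sp(\cS)$ by (C).
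The tangent bundle of $\cS$ is classified by the same functor, since
\[
\Sp(\cS_{/X})\simeq\Sp\big(\Fun(X,\cS)\big)\simeq\Fun\big(X,\Sp(\cS)\big)
\]
naturally in $X$.
This proves the first assertion.

The functor $U$ is restriction along the simplicial functor $D^\NN\to D^\Sigma$ determined by the structure maps, so it has a simplicial left adjoint.
It preserves level acyclic fibrations and globally fibrant objects, so it is right Quillen by (Q).
By the naturality in Lemma \ref{lem:cart}, its derived functor is the map of Cartesian fibrations induced by $\cE^\Sigma\to\cE^\NN$.
This is an equivalence by (C).
\end{proof}

\begin{remark}
In \cite{BM} the two models are linked by a zig-zag through a global category of double spectra.
The direct equivalence $U$ makes this unnecessary, but the same proofs cover it.
Take the indexing category of double spectra with a zero object adjoined, and invert the maps $\lambda_k$ in both directions.
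The proof of Theorem \ref{thm:global} is unchanged.
Both legs of the zig-zag are restrictions along functors preserving $z$, and they are Quillen equivalences over a point \cite[Theorem 10.1]{Hov01}.
The last paragraph of the proof above then applies to each leg.
\end{remark}

Finally, we deduce the explicit presentation of \cite[Section 3]{BM}.
Let $K$ be a small simplicial category, and let $W$ be a set of maps between projectively cofibrant objects of $\Fun_\Delta(K^\op,\sSet)$.
Every presentable $\infty$-category has the form $\cC=(L_W\Fun_\Delta(K^\op,\sSet))^\infty$ for some such $K$ and $W$ \cite[Proposition A.3.7.6]{HTT}.
Put
\[
TW=\{\,w\times h^a\mid w\in W,\ a\in D^\bullet\,\}\,.
\]
In the notation of \cite{BM}, $w\times h^z=0_-(w)$ and $w\times h^k=\Sigma^{\infty-k}_+(w)$, so $TW$ is the tangent prolongation of $W$ defined there.

\begin{corollary}
\label{cor:model}
For $\bullet\in\{\NN,\Sigma\}$, the projection
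\[
p\colon L_{TW}\Fun_\Delta(K^\op,\Sp^\bullet_\sSet)\longrightarrow L_W\Fun_\Delta(K^\op,\sSet)
\]
is a simplicial left and right Quillen functor between left proper combinatorial simplicial model categories.
It presents the tangent bundle $T\cC\to\cC$.
\end{corollary}
\begin{proof}
The evaluations $\ev_a\colon\Sp^\bullet_\sSet\to\sSet$ are simplicial right Quillen functors with left adjoints $(-)\times h^a$.
They jointly detect weak equivalences between fibrant objects.
By Theorem \ref{thm:compare}, they present a jointly conservative family of right adjoints $T\cS\to\cS$, with $\ev_z$ presenting the projection.
By (R) and (L), the domain of $p$ presents the $TW$-local objects of $\Fun(\cK^\op,T\cS)$.
By Theorem \ref{thm:tangent}, these form $T\cC$, compatibly with the projections.

The functor $(-)\times h^z$ is a two-sided adjoint of $p$.
Both adjunctions are Quillen for the projective structures by Theorem \ref{thm:global}.
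They descend to the localisations by (Q), because $p(TW)=W$ and $W\times h^z\subset TW$.
\end{proof}

\begin{example}
\label{ex:smooth}
Let $K$ be the category of smooth Cartesian spaces, and let $W$ consist of the maps from \v{C}ech nerves of good open covers.
Corollary \ref{cor:model} gives the presentation of the tangent bundle of smooth $\infty$-stacks that is used for twisted differential cohomology in \cite[Section 3.1]{BM}.
\end{example}

\begin{thebibliography}{MMSS}
\small

\bibitem[ABG]{ABG} M.~Ando, A.~J.~Blumberg and D.~Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. 22 (2018). arXiv:1112.2203.

\bibitem[Bar]{Bar} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. 12 (2010).

\bibitem[BM]{BM} V.~Braunack-Mayer, \emph{Combinatorial parametrised spectra}, arXiv:1907.08496.

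\bibitem[CM]{CM} P.~Cagne and P.-A.~Melli\`es, \emph{On bifibrations of model categories}, arXiv:1709.10484.

\bibitem[Day]{Day} B.~Day, \emph{On closed categories of functors}, Lecture Notes in Math. 137, Springer, 1970.

\bibitem[HNP]{HNP} Y.~Harpaz, J.~Nuiten and M.~Prasma, \emph{The tangent bundle of a model category}, arXiv:1802.08031.

\bibitem[HP]{HP} Y.~Harpaz and M.~Prasma, \emph{The Grothendieck construction for model categories}, Adv. Math. 281 (2015). arXiv:1404.1852.

\bibitem[HSaS]{HSaS} F.~Hebestreit, S.~Sagave and C.~Schlichtkrull, \emph{Multiplicative parametrized homotopy theory via symmetric spectra in retractive spaces}, arXiv:1904.01824.

\bibitem[Hov99]{Hov99} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[Hov01]{Hov01} M.~Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra 165 (2001).

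\bibitem[HSS]{HSS} M.~Hovey, B.~Shipley and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Hoy]{Hoy} M.~Hoyois, \emph{Topoi of parametrized objects}, arXiv:1611.02267.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mal]{Mal} C.~Malkiewich, \emph{A convenient category of parametrized spectra}, arXiv:2305.15327.

\bibitem[MMSS]{MMSS} M.~A.~Mandell, J.~P.~May, S.~Schwede and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. 82 (2001).

\bibitem[MS]{MS} J.~P.~May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem[Sta]{Sta} A.~E.~Stanculescu, \emph{Bifibrations and weak factorisation systems}, Appl. Categ. Structures 20 (2012).

\end{thebibliography}

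\end{document}
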